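\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}^2}
\newcommand{\pd}{\partial}
\newcommand{\eb}{\overline{e_0}}

\title{Rigidity and Phase Diagram of the Minimizers of a\\ Ternary Non-Local Isoperimetric Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the droplet limit of the planar Nakazawa--Ohta model of triblock copolymers, two minority species are distributed among single and double bubbles. Alama, Bronsard, Lu and Wang proved that a minimizer has finitely many bubbles, and described it in three parameter regimes. We prove that, for all masses and interaction coefficients, the double bubbles of a minimizer are congruent, as are its single bubbles of each species, and that the minimizer is determined by the numbers of bubbles of the three kinds. For large masses we find the exact critical value of the cross interaction, and we compute these three numbers up to a bounded error on either side of it. For weak cross interaction and balanced masses of any size, we show that only double bubbles occur. The results allow unequal surface tensions. They rest on a sharp inequality showing that the perimeter of a double bubble, as a function of its two areas, has negative fourth derivative in every direction.
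\end{abstract}

\section{Introduction}

The three blocks of an $ABC$ triblock copolymer repel each other but cannot move far apart, so a melt of such molecules forms a pattern of micro-domains. In the sharp-interface form of the theory of Nakazawa and Ohta \cite{NO}, a pattern is a partition of the unit flat torus $\TT$ into three sets with characteristic functions $u_0,u_1,u_2$. Its energy is
\begin{equation}\label{energy}
\mathcal E(u)=\frac12\sum_{i=0}^2\int_{\TT}|\nabla u_i|+\sum_{i,j=1}^2\frac{\gamma_{ij}}2\int_{\TT}\int_{\TT}G_{\TT}(x-y)\,u_i(x)\,u_j(y)\,dx\,dy ,
\end{equation}
where $G_{\TT}$ is the Green's function of $-\Delta$ with mean zero. The droplet regime is the limit $\eta\to0$ with $\int u_i=\eta^2M_i$ and $\gamma_{ij}=\Gamma_{ij}/(\eta^3|\log\eta|)$ for $i,j=1,2$. We assume that the matrix $\Gamma$ is symmetric, with
\[
\Gamma_{11}>0,\qquad \Gamma_{22}>0,\qquad \Gamma_{12}\ge0 .
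\]
It need not be positive definite.

For $m=(m_1,m_2)\in[0,\infty)^2$, let $p(m)$ be the least total length of interfaces needed to enclose and separate two planar regions of areas $m_1$ and $m_2$. Put
\[
Q(m)=\frac1{4\pi}\sum_{i,j=1}^2\Gamma_{ij}m_im_j,\qquad e_0(m)=p(m)+Q(m),
\]
and
\begin{equation}\label{ebar}
\eb(M)=\inf\Big\{\sum_{k=1}^\infty e_0(m^k)\ :\ m^k\in[0,\infty)^2,\ \sum_{k=1}^\infty m^k=M\Big\}.
\end{equation}
Alama, Bronsard, Lu and Wang \cite[Theorem 3.1]{ABLW} proved that $\eta^{-1}\min\mathcal E\to\eb(M)$. They also showed that, along a subsequence, minimizers of \eqref{energy} concentrate on droplets whose rescaled masses $m^k$ solve \eqref{ebar}, and whose limiting positions $y^k$ minimize
\begin{equation}\label{FK}
\sum_{k\ne\ell}\sum_{i,j=1}^2\frac{\Gamma_{ij}}2\,m_i^km_j^\ell\,G_{\TT}(y^k-y^\ell).
\end{equation}
The morphology is therefore decided by \eqref{ebar}, which is the subject of this paper.

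As in \cite{ABLW2}, we allow the lengths in $p$ to be weighted by surface tensions. The interface between species $i$ and the background has weight $\sigma_i$, $i=1,2$, and the interface between the two species has weight $\sigma_0$. We assume that $\sigma_0,\sigma_1,\sigma_2$ satisfy the strict triangle inequalities. The energy \eqref{energy} corresponds to $\sigma_0=\sigma_1=\sigma_2=1$. If $m_1,m_2>0$, then $p(m)$ is attained by a \emph{double bubble}: three circular arcs with the same two endpoints, at which the tensions balance. This is proved in \cite{FABHZ} for equal tensions and in \cite{Lawlor} in general. If $m_i$ is the only nonzero mass, the optimal shape is a disk, called a \emph{single bubble of type $i$}, and $p(m)=2\sigma_i\sqrt{\pi m_i}$.

In a configuration $(m^k)$ we ignore the order of the terms and those equal to zero. There are three \emph{kinds} of components. We write $N_0$ for the number of double bubbles, and $N_i$ for the number of single bubbles of type $i$. Dividing a mass $m$ into $n$ equal parts costs $\sqrt n\,p(m)+Q(m)/n$. As a function of real $n>0$, this cost strictly decreases and then strictly increases. Its minimum point and minimum value are
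\begin{equation}\label{nu}
\nu(m)=\Big(\frac{2Q(m)}{p(m)}\Big)^{2/3},\qquad \hat e(m)=3\Big(\frac{p(m)^2Q(m)}4\Big)^{1/3},
\end{equation}
both homogeneous of degree one. On the $i$-th axis $\nu(m)=m_i/s_i$, where
\[
s_i=\pi\,(4\sigma_i/\Gamma_{ii})^{2/3}
\]
is the preferred area of a single bubble.

The main results of \cite{ABLW} are that minimizers of \eqref{ebar} have finitely many components, and that coexistence, single bubbles alone, and one double bubble alone each occur for suitable parameters. Our first theorem gives the structure of minimizers for all parameters.

\begin{theorem}[Rigidity]\label{rigidity}
For every $M\in[0,\infty)^2\setminus\{0\}$ the infimum \eqref{ebar} is attained, and every minimizer has finitely many components. Moreover:
\begin{enumerate}
\item[(a)] In a minimizer all double bubbles are congruent, and all single bubbles of the same type are congruent.
\item[(b)] Two minimizers with the same numbers $(N_0,N_1,N_2)$ coincide.
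\item[(c)] If the components of one kind have total mass $V\neq0$, their number differs from $\nu(V)$ by less than $1$.
\end{enumerate}
\end{theorem}

Thus \eqref{ebar} reduces to a comparison of finitely many problems, indexed by $(N_0,N_1,N_2)$, each in at most two real variables and with at most one local minimum. The next theorem carries out this comparison for large masses. Let $g_i=(\sigma_i^2\Gamma_{ii})^{1/3}$ and
\begin{equation}\label{Gc}
\Gamma_c=\max_{m_1,m_2>0}J(m),\qquad J(m)=\frac{4\pi(g\cdot m)^3\,p(m)^{-2}-\Gamma_{11}m_1^2-\Gamma_{22}m_2^2}{2m_1m_2}.
\end{equation}

\begin{theorem}[Phase diagram]\label{phase}
The maximum in \eqref{Gc} is attained, and $0<\Gamma_c<\sqrt{\Gamma_{11}\Gamma_{22}}$. In (a) and (b), $C$ depends only on $\Gamma$ and the tensions, and the conclusions hold for every minimizer with $\min\{M_1,M_2\}\ge C$.
\begin{enumerate}
\item[(a)] (Double bubbles and coexistence) Let $\Gamma_{12}<\Gamma_c$. The functions
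\[
\rho\mapsto\frac{\hat e(1,\rho)-\hat e(1,0)}{\rho},\qquad \rho\mapsto\frac{\hat e(\rho,1)-\hat e(0,1)}{\rho}
\]
have unique minimum points on $(0,\infty)$, denoted by $\rho_1$ and $1/\rho_2$ respectively, and $\rho_1<\rho_2$. Put
\[
X_1=M_1-M_2/\rho_1,\qquad X_2=M_2-\rho_2M_1,\qquad \widetilde M=M-(X_1^+,X_2^+),
\]
where $X^+=\max\{X,0\}$. Then
\[
|N_0-\nu(\widetilde M)|\le C,\qquad |N_i-X_i^+/s_i|\le C\quad(i=1,2),\qquad N_1N_2=0,
\]
and $N_i=0$ whenever $X_i\le-C$.
\item[(b)] (All single bubbles) Let $\Gamma_{12}>\Gamma_c$. Then $N_0=0$ and $|N_i-M_i/s_i|<1$ for $i=1,2$.
\item[(c)] (Three kinds) Let $\Gamma_{12}=\Gamma_c$. Then every nonzero triple $(N_0,N_1,N_2)$ of nonnegative integers is realized by a minimizer, for a suitable $M$.
\end{enumerate}
If $\sigma_0=\sigma_1=\sigma_2=1$ and $\Gamma_{11}=\Gamma_{22}$, then $\rho_1\rho_2=1$ in (a), and
\begin{equation}\label{Gcsym}
\Gamma_c=\frac{4\pi-3\sqrt3}{8\pi+3\sqrt3}\,\Gamma_{11}\approx0.243\,\Gamma_{11}.
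\end{equation}
\end{theorem}

In case (a), up to a bounded distance from the two boundary rays, minimizers consist only of double bubbles exactly in the cone $\rho_1<M_2/M_1<\rho_2$. Outside this cone the surplus species forms single bubbles. Part (c) shows that the three sizes in Theorem~\ref{rigidity} cannot be reduced to two, even for positive definite $\Gamma$.

It was conjectured in \cite{ABLW} that only double bubbles occur when $\Gamma_{12}$ and $|M_1-M_2|$ are small. We prove this with no restriction on the total mass, once each $M_i$ is measured in units of $s_i$.

\begin{theorem}[All double bubbles]\label{alldouble}
There is $\delta>0$, depending only on $\Gamma_{11}$, $\Gamma_{22}$ and the tensions, with the following property. If $\Gamma_{12}\le\delta$, and if $M_1,M_2>0$ satisfy
\begin{equation}\label{balanced}
\nu(M)\ge\max\{M_1/s_1,\,M_2/s_2\},
\end{equation}
then every minimizer consists of $N_0$ double bubbles of mass $M/N_0$, with $|N_0-\nu(M)|<1$.

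Condition \eqref{balanced} holds when $M_2/M_1$ lies in a neighborhood of $s_2/s_1$ that does not depend on $\Gamma_{12}$. If $\sigma_0=\sigma_1=\sigma_2=1$ and $\Gamma_{11}=\Gamma_{22}$, it holds for $6/7\le M_2/M_1\le7/6$.
\end{theorem}

Whenever only double bubbles occur, \eqref{FK} is a positive multiple of $\sum_{k\ne\ell}G_{\TT}(y^k-y^\ell)$. The droplets of minimizers of \eqref{energy} are then asymptotically congruent, and are placed like identical point charges.

The difficulty in \eqref{ebar} is that $p$ is known only implicitly and that $e_0$ is neither convex nor concave. We pass to fourth derivatives, where $Q$ disappears, and prove the following.

\begin{theorem}[Fourth derivative]\label{fourth}
The function $p$ is smooth on $(0,\infty)^2$. For every $m\in(0,\infty)^2$ and $v\in\R^2\setminus\{0\}$,
\[
D^4p(m)[v,v,v,v]\le-\frac{15}{p(m)}\big(D^2p(m)[v,v]\big)^2<0 .
\]
\end{theorem}

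The constant $15$ is optimal, since equality holds for $v=m$. We do not determine the best $\delta$ in Theorem~\ref{alldouble}. Where neither Theorem~\ref{phase} nor Theorem~\ref{alldouble} applies, the triple $(N_0,N_1,N_2)$ is given only by the finite comparison described above.

Theorem~\ref{fourth} and Theorem~\ref{rigidity} are proved in Section~\ref{sec2}, Theorem~\ref{phase} in Section~\ref{sec3}, and Theorem~\ref{alldouble} in Section~\ref{sec4}. Appendix~A contains the trigonometric computations.

\medskip

The droplet scaling is due to Choksi and Peletier \cite{CP}, who proved that in the planar binary problem all optimal disks have the same size. For the ternary problem, this was extended in \cite{ABLW} to minimizers without double bubbles. The same paper excludes double bubbles for large masses above a non-sharp threshold for $\Gamma_{12}$, and proves coexistence for $\Gamma_{12}=0$. Its Theorem~1.2(a), in the arXiv version of December 2019, asserts coexistence for all large $M_1$ and $M_2$. Theorem~\ref{alldouble} shows that a restriction on $M_2/M_1$ is needed there, and Theorem~\ref{phase}(a) supplies the sharp one. Later papers obtain finiteness, size bounds or coexistence for core shells \cite{ABLW2}, for quaternary systems \cite{ABLW3}, and in three dimensions \cite{LW}. In \cite{ABLW2} it is left open whether assemblies of core shells alone can be minimizers; Remark~\ref{coreshell} answers this. Stationary assemblies of double bubbles were constructed by Ren and Wei \cite{RW} and studied numerically in \cite{WRZ}. We know of no earlier result that forces two double bubbles in a minimizer to be congruent.

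Some of our tools have precedents. Concavity of the double bubble profile goes back to Hutchings \cite{H}. The identity $\nabla p=P$ below is Lemma~2.1 of \cite{ABLW} when the tensions are equal, and our Lemma~\ref{sizes} follows the splitting and mass transfer arguments of that paper. Formula \eqref{Hess} is analogous to the formula of Milman and Neeman \cite{MN} for the Hessian of the Gaussian multi-bubble profile. Section~\ref{sec3} uses the classical common tangent construction.

\section{Geometric Properties of Global Minimizers}\label{sec2}

We write $|m|=|m_1|+|m_2|$. The letters $c,C$ denote positive constants that depend only on $\Gamma$ and the tensions, and may change from line to line.

\subsection*{Double bubbles in terms of their pressures}

Place the junctions of a double bubble at $(0,\pm h)$, with the lobe of type $1$ on the left. Let arc $i$ be the one with tension $\sigma_i$. Let $\phi_i$ be the angle between this arc and the common chord, counted positive when the arc lies to the right of the chord. Then $-\pi<\phi_1<\phi_0<\phi_2<\pi$, and the balance of tensions reads
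\begin{equation}\label{young}
\sum_{i=0}^2\sigma_i\cos\phi_i=\sum_{i=0}^2\sigma_i\sin\phi_i=0 .
\end{equation}
Hence $\beta_1=\phi_0-\phi_1$, $\beta_2=\phi_2-\phi_0$ and $2\pi-\beta_1-\beta_2$ are the exterior angles of the triangle with sides $\sigma_i$. They are constants in $(0,\pi)$. Double bubbles are thus parametrized by $h>0$ and $\theta=\phi_0\in(\beta_1-\pi,\pi-\beta_2)$.

The signed curvatures $\kappa_i=h^{-1}\sin\phi_i$ are linear functions of $z=h^{-1}(\cos\theta,\sin\theta)$. So are the pressures
\[
P_1=-\sigma_1\kappa_1,\qquad P_2=\sigma_2\kappa_2,
\]
and $\sigma_0\kappa_0=P_1-P_2$ by \eqref{young}. The linear map $z\mapsto P$ sends the sector of admissible $z$ bijectively onto $(0,\infty)^2$. We take $P$ as the independent variable, and regard each $\kappa_i$ as a linear form on the $P$-plane.

Define, on $(-\pi,\pi)$,
\[
B(\phi)=\frac{\phi-\sin\phi\cos\phi}{\sin^3\phi},\qquad Z(\phi)=\frac{B'(\phi)}{\sin\phi}.
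\]
The signed area between arc $i$ and the chord is $S_i=h^2B(\phi_i)\sin\phi_i$. The areas of the lobes and half the weighted perimeter are
\begin{equation}\label{areas}
m_1=S_0-S_1,\qquad m_2=S_2-S_0,\qquad \Phi(P)=h\sum_{i=0}^2\frac{\sigma_i\phi_i}{\sin\phi_i}.
\end{equation}
The function $\Phi$ is smooth and homogeneous of degree $-1$. At a given point $P$, we describe a vector $w$ by its \emph{coordinates}
\[
\xi=D(\log h)[w],\qquad \zeta=D\theta[w].
\]
The map $w\mapsto(\xi,\zeta)$ is a linear isomorphism.

\begin{lemma}\label{formulas}
The functions $B$ and $Z$ are smooth and positive on $(-\pi,\pi)$. Let $\alpha_i=2h^3B(\phi_i)$, and let $w,w'$ have coordinates $(\xi,\zeta)$, $(\xi',\zeta')$. Then $\nabla\Phi=-m$, and
\begin{gather}
\kappa_i(w)=h^{-1}(\zeta\cos\phi_i-\xi\sin\phi_i),\label{kappa}\\
D^2\Phi[w,w']=\sum_{i=0}^2\sigma_i\,\alpha_i\,\kappa_i(w)\,\kappa_i(w'),\label{Hess}\\
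D^2\alpha_i[w,w']=8h^3\Big\{3\xi\xi'B(\phi_i)+\big[(\xi\zeta'+\xi'\zeta)\sin\phi_i-\zeta\zeta'\cos\phi_i\big]Z(\phi_i)\Big\}.\label{D2alpha}
\end{gather}
\end{lemma}

The proof is a direct computation, given in Appendix~A.

\begin{lemma}\label{profile}
The map $P\mapsto m$ is a diffeomorphism of $(0,\infty)^2$, and
\[
p(m)=2\Phi(P),\qquad \nabla p=P,\qquad D^2p=-(D^2\Phi)^{-1}<0 .
\]
The function $p$ is continuous on $[0,\infty)^2$ and homogeneous of degree $1/2$. On $(0,\infty)^2$ the quantities
\begin{equation}\label{five}
m_i^{1/2}\,\pd_ip,\qquad -m_i^{3/2}\,\pd_i^2p\quad(i=1,2),\qquad -|m|^{3/2}\,\pd_1\pd_2p
\end{equation}
lie between two positive constants that depend only on the tensions. In particular $p(m)<p(m_1,0)+p(0,m_2)$ there.
\end{lemma}

\begin{proof}
Put $b_i=\alpha_i/\sigma_i>0$. By \eqref{Hess},
\[
D^2\Phi[w,w]=b_1w_1^2+b_2w_2^2+b_0(w_1-w_2)^2 .
\]
So $\Phi$ is strictly convex, and $m=-\nabla\Phi$ is an injective local diffeomorphism.

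Fix $h=1$ and let $\theta\to\pi-\beta_2$, so that $\varepsilon=\pi-\phi_2\to0$. The angles $\phi_0$ and $\phi_1$ have limits in $(0,\pi)$ and $(-\pi,0)$. Hence $m_1,P_1,b_0,b_1$ have finite positive limits, while
\begin{equation}\label{asympt}
m_2\sim\pi\varepsilon^{-2},\qquad P_2\sim\sigma_2\varepsilon,\qquad b_2\sim2\pi\sigma_2^{-1}\varepsilon^{-3},\qquad \Phi\sim\pi\sigma_2\varepsilon^{-1}.
\end{equation}
At the other endpoint the indices $1$ and $2$ are exchanged. The ratio $m_1/m_2$ therefore takes every positive value, and $P\mapsto m$ is onto by scaling.

The double bubble theorem and Euler's identity give $p(m)=2\Phi(P)=\Phi(P)+P\cdot m$. Differentiating, we obtain $\nabla p=P$ and $D^2p=-(D^2\Phi)^{-1}$. With $\Delta=b_0b_1+b_0b_2+b_1b_2$, this means
\[
-\pd_1^2p=\frac{b_0+b_2}\Delta,\qquad -\pd_2^2p=\frac{b_0+b_1}\Delta,\qquad -\pd_1\pd_2p=\frac{b_0}\Delta .
\]
The quantities \eqref{five} are thus positive continuous functions of $\theta$ alone. By \eqref{asympt} they have finite positive limits at both endpoints. Also by \eqref{asympt}, $p(m)/p(0,m_2)\to1$ as $m_1/m_2\to0$, and likewise at the other axis, so $p$ is continuous. The last assertion follows by integrating $\pd_1\pd_2p<0$ over $(0,m_1)\times(0,m_2)$.
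\end{proof}

\subsection*{The fourth derivative}

The geometry of the arcs enters the proof of Theorem~\ref{fourth} through the following lemma.

\begin{lemma}\label{negative}
At every $P$ there are nonzero vectors $u,u'$ with $D^4\Phi[u,u',u,u']\le0$.
\end{lemma}

\begin{proof}
The forms $\kappa_i$ are linear, so \eqref{Hess} gives
\begin{equation}\label{D4Phi}
D^4\Phi[u,u',w,w']=\sum_{i=0}^2\sigma_i\,\kappa_i(u)\,\kappa_i(u')\,D^2\alpha_i[w,w'].
\end{equation}
Let $w^\tau$ be the vector with coordinates $(\cos\tau,\sin\tau)$. By \eqref{kappa}, $\kappa_i(w^\tau)=h^{-1}\sin(\tau-\phi_i)$.

\smallskip
\emph{Case 1: at most one of the numbers $\cos\phi_i$ is negative.} Choose $j$ so that $\cos\phi_i\ge0$ for $i\ne j$. Take $u=w^{\phi_j}$ and $u'=w^{\pi/2}$. Then $\kappa_j(u)=0$, and \eqref{D2alpha} and \eqref{D4Phi} give
\[
D^4\Phi[u,u,u',u']=-8h^3\sum_{i\ne j}\sigma_i\,\kappa_i(u)^2\,Z(\phi_i)\cos\phi_i\le0 .
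\]

\emph{Case 2: $\cos\phi_j<0$ and $\cos\phi_\ell<0$ for some $j\ne\ell$.} Let $i$ be the remaining index. By \eqref{young}, $\cos\phi_i>0$ and
\[
\sigma_j\sin(\phi_j-\phi_i)+\sigma_\ell\sin(\phi_\ell-\phi_i)=0 .
\]
Neither sine vanishes, so $\Pi:=\sin(\phi_j-\phi_i)\sin(\phi_\ell-\phi_i)<0$. Take $u=w^{\phi_j}$ and $u'=w^{\phi_\ell}$. Only the $i$-th term of \eqref{D4Phi} survives, and
\[
D^4\Phi[u,u',u,u']=8h\sigma_i\,\Pi\,\big\{3\cos\phi_j\cos\phi_\ell\,B(\phi_i)+Y\,Z(\phi_i)\big\},
\]
where $Y=\sin(\phi_j+\phi_\ell)\sin\phi_i-\sin\phi_j\sin\phi_\ell\cos\phi_i$. Expanding $\Pi$ shows that
\[
Y\cos\phi_i=\cos\phi_j\cos\phi_\ell\sin^2\phi_i-\Pi>0 .
\]
So the expression in braces is positive, and $D^4\Phi[u,u',u,u']<0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{fourth}]
Let $P(t)=\nabla p(m+tv)$. Write $H=D^2\Phi$ and $w=\dot P$, and define the vector $T$ by $T\cdot u=D^3\Phi[w,w,u]$. Differentiating $\nabla\Phi(P(t))=-m-tv$ gives $Hw=-v$ and $H\dot w=-T$. The second derivative of $p(m+tv)$ is $v\cdot w=-H[w,w]$, and the third is $v\cdot\dot w=D^3\Phi[w,w,w]$. Hence
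\begin{equation}\label{legendre}
D^4p[v,v,v,v]=D^4\Phi[w,w,w,w]-3\,T\cdot H^{-1}T .
\end{equation}
Since $\Phi$ is homogeneous of degree $-1$,
\begin{equation}\label{euler}
D^4\Phi[P,\cdot,\cdot,\cdot]=-4D^3\Phi,\qquad D^3\Phi[P,\cdot,\cdot]=-3H,\qquad H[P,P]=2\Phi=p .
\end{equation}

On the three-dimensional space of symmetric $2$-tensors over $\R^2$, consider the symmetric bilinear form determined by
\[
\langle u_1\odot u_2,\,u_3\odot u_4\rangle=D^4\Phi[u_1,u_2,u_3,u_4],
\]
where $\odot$ is the symmetric product. By \eqref{euler},
\[
\langle P\odot u,P\odot u'\rangle=12H[u,u'],\qquad \langle w\odot w,P\odot u\rangle=-4\,T\cdot u .
\]
The form is therefore positive definite on the plane $\mathcal V=\{P\odot u:u\in\R^2\}$. By Lemma~\ref{negative} it is not positive definite on the whole space. It must then be nonpositive on the line $\mathcal V^\perp$.

The orthogonal projection of $w\odot w$ onto $\mathcal V$ is $P\odot u$ with $u=-\frac13H^{-1}T$. Consequently
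\[
D^4\Phi[w,w,w,w]\le\langle P\odot u,P\odot u\rangle=\tfrac43\,T\cdot H^{-1}T .
\]
We insert this in \eqref{legendre}, and use the Cauchy--Schwarz inequality and \eqref{euler}:
\[
-D^4p[v,v,v,v]\ge\frac53\,T\cdot H^{-1}T\ge\frac53\,\frac{(T\cdot P)^2}{H[P,P]}=\frac{15\,H[w,w]^2}{p}.
\]
Since $H[w,w]=-D^2p[v,v]>0$, the theorem follows.
\end{proof}

\subsection*{Rigidity}

If $f''$ is strictly concave on an interval containing $a\ne b$, then the trapezoid rule underestimates its integral. Thus
\begin{equation}\label{trap}
f'(a)=f'(b)\quad\Longrightarrow\quad f''(a)+f''(b)<0 .
\end{equation}

\begin{lemma}\label{onemin}
Let $f$ be smooth on an open convex subset of an affine space, and suppose that $D^4f[v,v,v,v]<0$ everywhere for all $v\ne0$. Then $f$ has at most one local minimum point, and $D^2f$ is positive definite at such a point.
\end{lemma}

\begin{proof}
Two local minimum points would contradict \eqref{trap} on the line joining them. Suppose that the second derivative at a local minimum vanishes in some direction. Then the third derivative in that direction vanishes and the fourth is nonnegative, which is excluded.
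\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{rigidity}]
Take a minimizing sequence of configurations, each ordered by decreasing $|m^k|$. Since $e_0(m)\ge c|m|^{1/2}$, the quantities $k^2|m^k|$ are bounded uniformly. Along a subsequence every $m^k$ converges. The limit has total mass $M$ by dominated convergence, and is a minimizer by Fatou's lemma.

Any subfamily of a minimizer is a minimizer for its own total mass. Take a finite subfamily. Let $U$ be the set of all ordered families with the same total mass and the same kind of component in each position. This is an open convex subset of an affine space. On $U$ the function $\sum_ke_0(m^k)$ satisfies the hypothesis of Lemma~\ref{onemin}. Indeed, $Q$ has zero fourth derivative, Theorem~\ref{fourth} applies to the double bubbles, and $\sqrt x$ has negative fourth derivative.

So the subfamily is the only local minimum point in $U$. Exchanging two components of the same kind gives another minimum point, so these components have equal masses. This proves (a). Since the total mass is finite, so is the number of components. We may now take the subfamily to be the whole minimizer, which proves (b).

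Finally, suppose that there are $n$ components of one kind, with total mass $V$. By (a), $n$ minimizes $\sqrt n\,p(V)+Q(V)/n$ over the positive integers. Hence $|n-\nu(V)|<1$.
\end{proof}

\begin{lemma}\label{sizes}
Every component $m$ of a minimizer satisfies $|m|\le C_0$, where $C_0$ depends only on $\Gamma_{11}$, $\Gamma_{22}$ and the tensions. If $M_i>C_0$, then every component with $m_i>0$ satisfies $m_i\ge c$.
\end{lemma}

\begin{proof}
Minimality gives $e_0(m)\le2e_0(m/2)$, that is, $Q(m)\le2(\sqrt2-1)p(m)$. Since $\Gamma_{12}\ge0$, this bounds $|m|$ independently of $\Gamma_{12}$.

If $M_i>C_0$, at least two components contain species $i$. Transferring a small amount of this species shows that any two such components $a,m$ satisfy
\[
\pd_ie_0(a)=\pd_ie_0(m),\qquad \pd_i^2e_0(a)+\pd_i^2e_0(m)\ge0 .
\]
So some component $a$ has $-\pd_i^2p(a)\le\Gamma_{ii}/2\pi$. The bounds on the first two quantities in \eqref{five} also hold on the $i$-th axis. They give $a_i\ge c$, and then $\pd_ie_0(a)\le C$. For any component $m$ with $m_i>0$ we conclude that $c\,m_i^{-1/2}\le\pd_ie_0(m)=\pd_ie_0(a)\le C$.
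\end{proof}

\section{The Phase Diagram}\label{sec3}

For $\lambda\in\R^2$ put $e_\lambda(m)=e_0(m)-\lambda\cdot m$. Every configuration of total mass $M$ has energy $\lambda\cdot M+\sum_ke_\lambda(m^k)$. We call $\lambda$ \emph{admissible} if $e_\lambda\ge0$ on $[0,\infty)^2$. By \eqref{nu}, this is equivalent to $\hat e(m)\ge\lambda\cdot m$ for all $m$, and
\begin{equation}\label{hat}
\hat e(m)-\lambda\cdot m=\nu(m)\,e_\lambda\big(m/\nu(m)\big).
\end{equation}
Theorem~\ref{fourth} and Lemma~\ref{onemin} have the following consequence.

\begin{lemma}\label{contact}
If $\lambda$ is admissible, then $e_\lambda$ has at most one zero in $(0,\infty)^2$, and $D^2e_0$ is positive definite at such a zero.
\end{lemma}

Let $\lambda^*=3\cdot4^{-1/3}g$. On the axes $\hat e(m)=\lambda^*\cdot m$. So $e_{\lambda^*}\ge0$ on the axes, with zeros at $(s_1,0)$ and $(0,s_2)$. Comparing cubes, we find that
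\begin{equation}\label{sign}
\hat e(m)-\lambda^*\cdot m\ \text{ has the same sign as }\ \Gamma_{12}-J(m),\qquad m\in(0,\infty)^2 .
\end{equation}
Integrating the lower bounds on $\pd_ip$ in Lemma~\ref{profile} gives
\begin{equation}\label{cusp}
p(1,\rho)\ge p(1,0)+c\sqrt\rho,\qquad p(\rho,1)\ge p(0,1)+c\sqrt\rho .
\end{equation}

\begin{lemma}\label{threshold}
The maximum in \eqref{Gc} is attained, and $0<\Gamma_c<\sqrt{\Gamma_{11}\Gamma_{22}}$. If all tensions equal $1$ and $\Gamma_{11}=\Gamma_{22}$, then \eqref{Gcsym} holds.
\end{lemma}

\begin{proof}
The function $J$ is homogeneous of degree zero, and its numerator vanishes on the axes. By \eqref{cusp}, $J(1,\rho)$ and $J(\rho,1)$ tend to $-\infty$ as $\rho\to0$. So the maximum is attained.

Note that $J$ does not involve $\Gamma_{12}$. For $\Gamma_{12}=0$ and $s=(s_1,s_2)$, Lemma~\ref{profile} gives
\[
\hat e(s)\le e_0(s)<e_0(s_1,0)+e_0(0,s_2)=\lambda^*\cdot s .
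\]
Thus $J(s)>0$ by \eqref{sign}.

The function $p$ is strictly concave on the segment $\sigma_1^2m_1+\sigma_2^2m_2=1$, and equals $2\sqrt\pi$ at its endpoints. Hence $p(m)^2>4\pi(\sigma_1^2m_1+\sigma_2^2m_2)$ on $(0,\infty)^2$. By H\"older's inequality,
\[
(g\cdot m)^3\le(\sigma_1^2m_1+\sigma_2^2m_2)\big(\sqrt{\Gamma_{11}}\,m_1+\sqrt{\Gamma_{22}}\,m_2\big)^2 .
\]
These two inequalities give $J<\sqrt{\Gamma_{11}\Gamma_{22}}$.

For $\Gamma_{12}=\Gamma_c$ the vector $\lambda^*$ is admissible. By \eqref{hat}, \eqref{sign} and Lemma~\ref{contact}, the maximum of $J$ is attained on exactly one ray. In the symmetric case this ray must be the diagonal. A symmetric double bubble with outer radius $1$ has lobes of area $2\pi/3+\sqrt3/4$ and perimeter $8\pi/3+\sqrt3$, so
\begin{equation}\label{p11}
p(1,1)^2=\tfrac{32}3\pi+4\sqrt3 .
\end{equation}
Thus $\Gamma_c=J(1,1)=\big(16\pi/p(1,1)^2-1\big)\Gamma_{11}$, which is \eqref{Gcsym}.
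\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{phase} (b) and (c)]
Let $\Gamma_{12}>\Gamma_c$. Then $\lambda^*$ is admissible, and $e_{\lambda^*}>0$ on $(0,\infty)^2$. Divide each $M_i$ into $\lceil M_i/s_i\rceil$ equal disks. Their areas are $s_i+O(1/M_i)$, so this competitor has $\sum_ke_{\lambda^*}(m^k)\le C/\min\{M_1,M_2\}$. A minimizer obeys the same bound. By Lemma~\ref{sizes}, the mass of any double bubble in it lies in a fixed compact subset of $(0,\infty)^2$, on which $e_{\lambda^*}\ge c$. So $N_0=0$ when $\min\{M_1,M_2\}$ is large. Theorem~\ref{rigidity}(c) completes the proof of (b).

Let $\Gamma_{12}=\Gamma_c$. Then $\lambda^*$ is admissible, and $e_{\lambda^*}$ vanishes at $(s_1,0)$, at $(0,s_2)$, and at a point of $(0,\infty)^2$. Any finite family of copies of these three masses is a minimizer for its total mass. This proves (c).
\end{proof}

For the rest of the section let $\Gamma_{12}<\Gamma_c$, and put
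\[
\psi(t)=\hat e(1-t,t),\qquad d(t)=\frac{(1-t,t)}{\nu(1-t,t)},\qquad 0\le t\le1 .
\]
We identify $\lambda$ with the line $t\mapsto\lambda_1(1-t)+\lambda_2t$. It is admissible exactly when this line lies below $\psi$. By \eqref{hat} and Lemma~\ref{contact}, \emph{a line below $\psi$ touches it at no more than one point of $(0,1)$}. For $t\in(0,1)$, the tangent line to $\psi$ at $t$ corresponds to
\[
\lambda(t)=\big(\psi(t)-t\psi'(t),\ \psi(t)+(1-t)\psi'(t)\big).
\]

\begin{lemma}\label{window}
The numbers $\rho_1,\rho_2$ of Theorem~\ref{phase}(a) are well defined. Put $t_i=\rho_i/(1+\rho_i)$. Then $t_1<t_2$ and $\lambda_i(t_i)=\lambda_i^*$. For every $t\in[t_1,t_2]$ the vector $\lambda(t)$ is admissible, $e_{\lambda(t)}(d(t))=0$, and
\begin{equation}\label{growth}
e_{\lambda(t)}(a)\ge c\,|a-d(t)|^2,\qquad \lambda_i^*-\lambda_i(t)\ge c\,|t-t_i|\quad(i=1,2).
\end{equation}
Here $a$ ranges over any fixed compact subset of $(0,\infty)^2$, on which $c$ may depend.
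\end{lemma}

\begin{proof}
With $\rho=t/(1-t)$ we have
\[
\frac{\psi(t)-\psi(0)}t=\frac{\hat e(1,\rho)-\hat e(1,0)}\rho-\lambda_1^* .
\]
This slope tends to $+\infty$ as $t\to0$, by \eqref{cusp}. By \eqref{sign} it is somewhere smaller than its value at $t=1$. So it attains its minimum at some $t_1\in(0,1)$. The line $\ell_1$ through $(0,\psi(0))$ with this slope lies below $\psi$ and touches it at $t_1$. Hence $t_1$ is unique, and $\lambda_1(t_1)=\lambda_1^*$. Also $\ell_1(1)<\psi(1)$.

In the same way we obtain $t_2$ and a line $\ell_2$ through $(1,\psi(1))$, with $\ell_2(0)<\psi(0)$. The difference $\ell_1-\ell_2$ is strictly decreasing, nonnegative at $t_1$, and nonpositive at $t_2$. So $t_1\le t_2$. Equality is impossible, since $\psi$ cannot have two tangent lines at one point.

The convex envelope of $\psi$ agrees with $\psi$ at $t_1$ and $t_2$. If it were strictly smaller somewhere in between, it would be affine on an interval with endpoints in $[t_1,t_2]$ at which it touches $\psi$. This would give a line below $\psi$ with two points of contact in $(0,1)$. So the envelope equals $\psi$ on $[t_1,t_2]$, and the tangent lines at these points lie below $\psi$. By \eqref{hat}, $e_{\lambda(t)}(d(t))=0$.

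By Lemma~\ref{contact}, $d(t)$ is the only zero of $e_{\lambda(t)}$ in $(0,\infty)^2$, and it is nondegenerate. As $\lambda(t)$ and $d(t)$ are continuous, the first inequality in \eqref{growth} follows by compactness. Apply it with $a=d(t')$ for $t'$ near $t$, and note that $|d(t')-d(t)|\ge c|t'-t|$. By \eqref{hat}, $\psi(t')$ exceeds the tangent line at $t$ by at least $c|t'-t|^2$. Thus $\psi''\ge c$ on $[t_1,t_2]$. Since $\lambda_1'=-t\psi''$ and $\lambda_2'=(1-t)\psi''$, the second inequality follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{phase} (a)]
At most one of $X_1,X_2$ is positive, and $\rho_1\le\widetilde M_2/\widetilde M_1\le\rho_2$. Put
\[
t=\widetilde M_2/|\widetilde M|\in[t_1,t_2],\qquad \lambda=\lambda(t),\qquad d=d(t),\qquad n=\nu(\widetilde M).
\]
Then $\widetilde M=nd$, and $n$ is comparable to $\min\{M_1,M_2\}$. If $X_i>0$, then $t=t_i$ and so $\lambda_i=\lambda_i^*$.

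\smallskip
\emph{A competitor.} Take $\lfloor X_i^+/s_i\rfloor$ disks of type $i$ and area $s_i$, for $i=1,2$. On these $e_\lambda$ vanishes. Divide the remaining mass $nd+O(1)$ into $\lfloor n\rfloor$ equal double bubbles, each of mass $d+O(1/n)$. Since $e_\lambda$ and its gradient vanish at $d$, this competitor has $\sum_ke_\lambda(m^k)\le C/n$.

\smallskip
\emph{The basic estimate.} By Theorem~\ref{rigidity}, a minimizer consists of $N_0$ double bubbles of one mass $a$, and of $N_i$ disks of type $i$ of one area $x_i$. We omit all terms that refer to an absent kind. By Lemma~\ref{sizes}, $a_1,a_2,x_1,x_2\in[c,C_0]$. Since $e_{\lambda^*}\ge0$ on the axes, each disk of type $i$ contributes at least $(\lambda_i^*-\lambda_i)x_i$ to $\sum_ke_\lambda(m^k)$. Comparison with the competitor and \eqref{growth} give
\begin{equation}\label{basic}
N_0|a-d|^2+N_1|t-t_1|+N_2|t-t_2|\le C/n .
\end{equation}

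\emph{The numbers of bubbles.} One of the distances $|t-t_i|$ is at least $(t_2-t_1)/2$. The two cases are symmetric, so suppose that it is $|t-t_2|$. Then $X_2<0$, and \eqref{basic} gives $N_2=0$ for large $n$. Hence
\[
N_0a_2=M_2=nd_2 ,
\]
and $N_0$ is comparable to $n$. Now \eqref{basic} gives $|a-d|\le C/n$. It follows that $|N_0-n|\le C$ and $|N_0a-\widetilde M|\le C$. The mass constraint for the first species then yields $|N_1x_1-X_1^+|\le C$. By Theorem~\ref{rigidity}(c), $|N_1-X_1^+/s_1|\le C$.

\smallskip
\emph{Absence of single bubbles.} Suppose that $X_1<0$. If $X_2>0$, then $|t-t_1|=t_2-t_1$. Otherwise $\widetilde M=M$, and
\[
|X_1|=|M|\,(t-t_1)/t_1\le Cn\,|t-t_1| .
\]
In both cases \eqref{basic} forces $N_1=0$ once $|X_1|$ and $n$ exceed a constant. The argument for $N_2$ is the same.

In the symmetric case the two functions defining $\rho_1$ and $1/\rho_2$ coincide, so $\rho_1\rho_2=1$.
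\end{proof}

\section{Assemblies of Double Bubbles}\label{sec4}

Let $F(x)=e_0(x,0)$. The function $F''$ is increasing and strictly concave on $(0,\infty)$.

\begin{lemma}\label{binary}
Let $V_1>0$, let $n\ge1$ be an integer, and put
\[
f(x)=nF\Big(\frac{V_1-x}n\Big)+F(x),\qquad 0\le x\le\frac{V_1}{n+1}.
\]
Then $f$ attains its minimum at an endpoint.
\end{lemma}

\begin{proof}
At an interior critical point, $y=(V_1-x)/n$ satisfies $y>x$ and $F'(y)=F'(x)$. By \eqref{trap}, $F''(x)+F''(y)<0$. Since $F''$ is increasing, also $F''(x)<0$. Thus $f''(x)=F''(x)+F''(y)/n<0$, and $x$ is not a local minimum.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{alldouble}]
The energy gained by joining two disks into a double bubble is
\[
W(m)=e_0(m_1,0)+e_0(0,m_2)-e_0(m).
\]
It vanishes on the axes, and $\pd_1\pd_2W=-\pd_1\pd_2p-\Gamma_{12}/2\pi$. Let $C_0$ be as in Lemma~\ref{sizes}. By Lemma~\ref{profile} we can choose $\delta>0$ so that $\pd_1\pd_2W>0$ on $(0,2C_0]^2$ whenever $\Gamma_{12}\le\delta$. Then $W$ is positive and strictly increasing in each variable on this square.

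Suppose that a minimizer contains a disk of type $1$, of area $x$. We show that $M_1/s_1>\nu(M)$, contrary to \eqref{balanced}. Disks of type $2$ are excluded in the same way, and Theorem~\ref{rigidity} then gives the first assertion.

\smallskip
\emph{Joining and exchanging.} There is no disk of type $2$, since joining it to our disk would lower the energy. So there are $n\ge1$ double bubbles, all of the same mass $a$, and $na_2=M_2$. We have $x\le a_1$, because otherwise exchanging the disk with a lobe of type $1$ would gain $W(x,a_2)-W(a)>0$.

\smallskip
\emph{Comparison with $n$ and $n+1$ double bubbles.} The double bubbles and our disk together have mass
\[
V=(V_1,V_2)=(na_1+x,\,M_2),\qquad V_1\le M_1 .
\]
Let $E$ be their energy. Put $V'=(V_1,0)$ and $L_k(m)=k\,e_0(m/k)$. With $f$ as in Lemma~\ref{binary}, we have $0<x\le V_1/(n+1)$, and the endpoint values of $f$ are $L_n(V')$ and $L_{n+1}(V')$. Since $W(a)<W(V/n)$,
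\begin{equation}\label{Elower}
E=f(x)+n\,e_0(0,a_2)-nW(a)>L_n(V)+f(x)-L_n(V').
\end{equation}
Minimality gives $E\le L_n(V)$, so $f(x)<L_n(V')$. By Lemma~\ref{binary}, then, $f(x)\ge L_{n+1}(V')$. Minimality also gives $E\le L_{n+1}(V)$. Combining these facts with \eqref{Elower}, we obtain
\[
L_{n+1}(V')-L_n(V')<0,\qquad L_{n+1}(V)-L_n(V)>L_{n+1}(V')-L_n(V').
\]
Now $n(n+1)(L_{n+1}-L_n)=\omega p-Q$, where $\omega=n(n+1)(\sqrt{n+1}-\sqrt n)$. So the last two inequalities read
\[
\omega\,p(V')<Q(V'),\qquad \omega\,\big(p(V)-p(V')\big)>Q(V)-Q(V')>0 .
\]
Eliminating $\omega$ and using homogeneity, we find that $r=V_2/V_1$ satisfies
\begin{equation}\label{ratio}
\frac{Q(1,0)}{p(1,0)}\cdot\frac{p(1,r)-p(1,0)}r>\frac{Q(1,r)-Q(1,0)}r .
\end{equation}
The left side decreases in $r$, because $p$ is concave. The right side increases in $r$. So \eqref{ratio} also holds for $r=M_2/M_1\le V_2/V_1$. For this $r$ it says that $Q(M_1,0)/p(M_1,0)>Q(M)/p(M)$, that is, $M_1/s_1>\nu(M)$.

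\smallskip
\emph{The range of \eqref{balanced}.} Since $\nu$ increases with $\Gamma_{12}$, it is enough to consider $\Gamma_{12}=0$. Then
\[
Q(M)=Q(M_1,0)+Q(0,M_2),\qquad p(M)<p(M_1,0)+p(0,M_2).
\]
If $M_1/s_1=M_2/s_2$, the ratio $Q/p$ takes the same value at $(M_1,0)$ and $(0,M_2)$, and so a larger value at $M$. Thus \eqref{balanced} is strict for this ratio of masses, and persists for nearby ratios.

In the symmetric case we may assume that $M=(1,r)$ with $6/7\le r\le1$. We need $1+r^2\ge p(1,r)/p(1,0)$. By symmetry and concavity, $p(1,r)\le p(1,1)\sqrt{(1+r)/2}$. In view of \eqref{p11}, it suffices that
\[
\frac{(1+r^2)^2}{1+r}\ge\frac43+\frac{\sqrt3}{2\pi}.
\]
The right side is less than $1.61$. The left side increases on $[6/7,1]$, and equals $7225/4459>1.62$ at $r=6/7$.
\end{proof}

\begin{remark}[Core shells]\label{coreshell}
\rm If $\sigma_2=\sigma_0+\sigma_1$, the optimal clusters are core shells \cite[Section 2.2]{ABLW2}, and
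\[
p(m)=2\sqrt\pi\,\big(\sigma_1\sqrt{m_1+m_2}+\sigma_0\sqrt{m_2}\big).
\]
This function is continuous, concave and homogeneous of degree $1/2$. On $(0,\infty)^2$ its fourth derivative is negative in every direction, and $-\pd_1\pd_2p=\frac12\sigma_1\sqrt\pi\,|m|^{-3/2}$. Apart from the values of $p$ on the axes, these are the only properties of $p$ used for Theorem~\ref{rigidity}, for the bound $C_0$, and for Theorem~\ref{alldouble} (except its symmetric example). Both theorems therefore hold for core shells, with congruence replaced by equality of masses. In particular, under the hypotheses of Theorem~\ref{alldouble} every minimizer consists of core shells alone.
\end{remark}

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A}

We prove Lemma~\ref{formulas}.

\smallskip
\emph{The functions $B$ and $Z$.} We have $B(\phi)\sin^3\phi=2\int_0^\phi\sin^2\tau\,d\tau$, so $B$ is smooth, even and positive. Differentiating this identity, and then differentiating the result, gives
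\begin{equation}\label{ode}
B'\sin\phi+3B\cos\phi=2,\qquad B''=3B-4Z\cos\phi .
\end{equation}
The second equation says that $(Z\sin^5\phi)'=3B\sin^4\phi$. Hence $Z$ is smooth and positive, with $Z(0)=2/5$. The first equation gives
\begin{equation}\label{aux}
(B\sin\phi)'=2-2B\cos\phi,\qquad \Big(\frac\phi{\sin\phi}\Big)'=\sin\phi-B\sin\phi\cos\phi ,
\end{equation}
where we used $\phi/\sin\phi=B\sin^2\phi+\cos\phi$.

\smallskip
\emph{First and second derivatives of $\Phi$.} Let a dot denote differentiation along the line $P+tw$. Then $\dot h=\xi h$ and $\dot\phi_i=\zeta$ for every $i$, which gives \eqref{kappa}. By \eqref{aux},
\begin{equation}\label{dots}
\frac d{dt}\Big(\frac{h\phi_i}{\sin\phi_i}\Big)=h(\xi\cos\phi_i+\zeta\sin\phi_i)-S_i\,\kappa_i(w),\qquad
\dot S_i=2h^2\zeta-\alpha_i\,\kappa_i(w).
\end{equation}
Multiply the first identity by $\sigma_i$ and sum over $i$. By \eqref{young} and \eqref{areas},
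\[
D\Phi[w]=-\sum_{i=0}^2\sigma_iS_i\,\kappa_i(w)=-S_0(w_1-w_2)+S_1w_1-S_2w_2=-m\cdot w .
\]
Next differentiate $D\Phi[w']=-\sum_i\sigma_iS_i\kappa_i(w')$ along $w$, using the second identity in \eqref{dots}. The term $2h^2\zeta$ drops out because $\sum_i\sigma_i\kappa_i=0$. This proves \eqref{Hess}.

\smallskip
\emph{Second derivatives of $\alpha_i$.} Regard $z=h^{-1}e^{\mathrm i\theta}$ as a complex number. It is an affine function of $t$, and $\dot z/z=-\xi+\mathrm i\zeta$. Hence $\frac d{dt}(\dot z/z)=-(\dot z/z)^2$, that is,
\[
\dot\xi=\xi^2-\zeta^2,\qquad \dot\zeta=2\xi\zeta .
\]
With $B$ and $Z$ evaluated at $\phi_i$, we have $\dot\alpha_i=2h^3(3\xi B+\zeta B')$. Differentiating again and using \eqref{ode},
\begin{align*}
\ddot\alpha_i&=2h^3\big[(12\xi^2-3\zeta^2)B+8\xi\zeta B'+\zeta^2B''\big]\\
&=8h^3\big[3\xi^2B+(2\xi\zeta\sin\phi_i-\zeta^2\cos\phi_i)Z\big].
\end{align*}
Polarization gives \eqref{D2alpha}. \qed

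\begin{thebibliography}{99}

\bibitem{ABLW} S. Alama, L. Bronsard, X. Lu and C. Wang, \emph{Periodic minimizers of a ternary non-local isoperimetric problem}, Indiana Univ. Math. J. 70 (2021). Statement numbers refer to arXiv:1912.08971, December 2019.

\bibitem{ABLW2} S. Alama, L. Bronsard, X. Lu and C. Wang, \emph{Core shells and double bubbles in a weighted nonlocal isoperimetric problem}, SIAM J. Math. Anal. 56 (2024); arXiv:2212.06381.

\bibitem{ABLW3} S. Alama, L. Bronsard, X. Lu and C. Wang, \emph{On a quaternary non-local isoperimetric problem}, arXiv:2307.12504.

\bibitem{CP} R. Choksi and M. A. Peletier, \emph{Small volume fraction limit of the diblock copolymer problem: I. Sharp-interface functional}, SIAM J. Math. Anal. 42 (2010), 1334--1370.

\bibitem{FABHZ} J. Foisy, M. Alfaro, J. Brock, N. Hodges and J. Zimba, \emph{The standard double soap bubble in $\R^2$ uniquely minimizes perimeter}, Pacific J. Math. 159 (1993), 47--59.

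\bibitem{H} M. Hutchings, \emph{The structure of area-minimizing double bubbles}, J. Geom. Anal. 7 (1997), 285--304.

\bibitem{Lawlor} G. R. Lawlor, \emph{Double bubbles for immiscible fluids in $\R^n$}, J. Geom. Anal. 24 (2014), 190--204.

\bibitem{LW} X. Y. Lu and J. Wei, \emph{Uniform bound on the number of partitions for optimal configurations of the Ohta--Kawasaki energy in 3D}, arXiv:2201.11052.

\bibitem{MN} E. Milman and J. Neeman, \emph{The Gaussian double-bubble and multi-bubble conjectures}, Ann. of Math. 195 (2022), 89--206.

\bibitem{NO} H. Nakazawa and T. Ohta, \emph{Microphase separation of ABC-type triblock copolymers}, Macromolecules 26 (1993), 5503--5511.

\bibitem{RW} X. Ren and J. Wei, \emph{A double bubble assembly as a new phase of a ternary inhibitory system}, Arch. Ration. Mech. Anal. 215 (2015), 967--1034.

\bibitem{WRZ} C. Wang, X. Ren and Y. Zhao, \emph{Bubble assemblies in ternary systems with long range interaction}, Commun. Math. Sci. 17 (2019), 2309--2324.

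\end{thebibliography}

\end{document}
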